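\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\Case}[1]{\medskip\noindent{\it Case #1.}}
\newcommand{\Step}[1]{\medskip\noindent{\it Step #1.}}

\title{Rational Invariants for Subgroups of $S_n$ with $n\le 11$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be any field and let $G\subset S_n$ permute the variables of
$k(x_1,\ldots,x_n)$. Theorem. Suppose that $n\le 11$ and that $G$ does not
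induce one of nine specified non-solvable primitive groups on an orbit. Then
$k(x_1,\ldots,x_n)^G$ is purely transcendental over $k$ if and only if
$\ch k=2$, or $k(\zeta_8)/k$ is cyclic, or $G$ has no cyclic quotient of order
$8$. This settles all subgroups of $S_7$ and all solvable subgroups of
$S_{11}$. The bound $11$ is optimal: the criterion fails for a $2$-group of
degree $12$, even over $\C$. We also find all primes $p$ for which every
solvable transitive subgroup of $S_p$ has a rational fixed field over every
field.
\end{abstract}

\section{Introduction}

Let $k$ be a field. We say that an extension of $k$ is $k$-rational if it is a
rational function field in finitely many variables over $k$, and stably
$k$-rational if it becomes one after finitely many variables are adjoined. A
subgroup $G$ of $S_n$ acts on $k(x_1,\ldots,x_n)$ by permuting the variables.
Noether's problem is to decide whether the fixed field is $k$-rational.

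We first recall what is known in small degrees.

\begin{theorem}\label{t1.1}
The field $k(x_1,\ldots,x_n)^G$ is $k$-rational in the following cases.

{\rm (1) (Kang and Wang \cite{KW})} $n\le5$; or $n\in\{7,11\}$ and $G$ is
solvable and transitive; or $n=7$, $G=PSL_3(\F_2)$ and
$k\supset\Q(\sqrt{-7})$.

{\rm (2) (Kang, Wang and Zhou \cite{KWZ})} $n=6$ and $G$ is not isomorphic to
$A_5$, $S_5$ or $A_6$. If $k=\C$, the first two exceptions are unnecessary.

{\rm (3) (Mestre \cite{Me})} $n=7$, $G=PSL_3(\F_2)$ and $k=\Q$.

{\rm (4) (Scavia, Tschinkel and Zhang \cite{STZ})} $G=A_n$.
\end{theorem}

As noted in \cite{STZ}, over $\C$ this covers all subgroups of $S_6$ and all
transitive subgroups of $S_7$. In degree $8$ an obstruction appears.

\begin{theorem}[Wang and Zhou {\cite[Theorem 1.2]{WZ}}]\label{t1.2}
Let $k$ be any field and $G$ a solvable transitive subgroup of $S_8$. Then
$k(x_1,\ldots,x_8)^G$ is $k$-rational unless $G=C_8$, $\ch k\ne2$ and
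$k(\zeta_8)/k$ is not cyclic.
\end{theorem}

For transitive groups of some other degrees, see \cite{Ho,FKWZ} and the
references there.

We will treat transitive and intransitive groups together, over an arbitrary
field. The constituents of $G$ are the groups which it induces on its orbits.
Call the following nine primitive groups \emph{exceptional}:
\begin{gather*}
PSL_2(\F_7),\ PGL_2(\F_7)\subset S_8;\qquad
PSL_2(\F_8),\ P\Gamma L_2(\F_8)\subset S_9;\\
PGL_2(\F_9),\ M_{10},\ P\Gamma L_2(\F_9)\subset S_{10};\qquad
PSL_2(\F_{11}),\ M_{11}\subset S_{11}.
\end{gather*}
Our main result is the following.

\begin{theorem}\label{t1.3}
Let $k$ be any field, $n\le11$, and $G$ a subgroup of $S_n$ with no exceptional
constituent. The following are equivalent.

{\rm (i)} $k(x_1,\ldots,x_n)^G$ is $k$-rational.

{\rm (ii)} $k(x_1,\ldots,x_n)^G$ is stably $k$-rational.

{\rm (iii)} $\ch k=2$, or $k(\zeta_8)/k$ is cyclic, or $G$ has no quotient
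isomorphic to $C_8$.
\end{theorem}

\begin{corollary}\label{c1.4}
{\rm (1)} If $n\le7$, then $k(x_1,\ldots,x_n)^G$ is $k$-rational for every
field $k$ and every $G\subset S_n$.

{\rm (2)} If $n\le11$ and $G\subset S_n$ is solvable, then
$\C(x_1,\ldots,x_n)^G$ is $\C$-rational, and $\Q(x_1,\ldots,x_n)^G$ is
$\Q$-rational exactly when $G$ has no quotient $C_8$.
\end{corollary}

Part (1) fails for $n=8$ because of $C_8$. The bound $11$ cannot be raised
either.

\begin{theorem}\label{t1.5}
There is a subgroup $G\subset S_{12}$ of order $64$, with no quotient $C_8$,
such that $k(x_1,\ldots,x_{12})^G$ is not stably $k$-rational for any field $k$
of characteristic zero.
\end{theorem}

Thus $12$ is the least degree of a solvable permutation group for which
Noether's problem over $\C$ has a negative answer. Counterexamples of order
$64$ are known from \cite{CHKK}; the point here is the degree.

For solvable transitive groups of prime degree we can go beyond $11$.

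\begin{theorem}\label{t1.6}
Let $p$ be a prime. The field $k(x_1,\ldots,x_p)^G$ is $k$-rational for every
field $k$ and every solvable transitive $G\subset S_p$ if and only if
\[
p\in\{2,3,5,7,11,13,19,23,29,31,37,43,61,67,71\}.
\]
\end{theorem}

A closing remark in the arXiv version of \cite{KW}, based on Breuer's work
\cite{Br}, proposes such an extension for $p\le41$. The primes $17$ and $41$
must be left out. For related results on stable rationality and on the regular
representations of these groups, see \cite{Be,CH,KZ}.

One would like Theorem \ref{t1.3} to hold for all subgroups of $S_{11}$. We
have not been able to decide this for the nine exceptional groups.

Section 3 deals with affine groups and proves Theorem \ref{t1.6}. Section 4
deals with $PSL_3(\F_2)$ in all characteristics and with the other primitive
actions of $A_5$ and $A_6$. Theorems \ref{t1.3} and \ref{t1.5} are proved in
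Section 5.

\bigskip
Standing terminology. For a finite set $\Omega$ we write
$k(x_\Omega)=k(x_a:a\in\Omega)$. For a lattice $M$, $k(M)$ is the fraction
field of the group algebra of $M$. A $G$-isomorphism is a $k$-isomorphism which
commutes with $G$. The letters $t_1,t_2,\ldots$ always denote independent
variables fixed by the group under discussion. $C_n$ is the cyclic group of
order $n$, $D_4$ is the dihedral group of order $8$, and $\zeta_n$ is a
primitive $n$-th root of unity.

\section{Preliminaries}

We collect here the results on which the proofs depend.

\begin{theorem}\label{t2.1}
Let a finite group $G$ act on $L(x_1,\ldots,x_m)$, preserving $L$ and the space
$W=L+\sum Lx_i$.

{\rm (1) (\cite[Theorem 1]{HK})} If $G$ is faithful on $L$, then
$L(x_1,\ldots,x_m)=L(t_1,\ldots,t_m)$ with $G$-fixed $t_i\in W$. If $G$
preserves $\sum Lx_i$, the $t_i$ may be taken in this space, and then
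$L(x_i/x_m:i<m)=L(t_i/t_m:i<m)$.

{\rm (2) (\cite{Mi}, \cite[Theorem 3.1]{AHK})} If $m=1$, then $L(x_1)^G$ is
rational over $L^G$.
\end{theorem}

\begin{lemma}\label{l2.2}
In the situation of Theorem \ref{t2.1}, suppose that $\ch L=p$ and that the
kernel $N$ of the action on $L$ is a $p$-group. Then $L(x_1,\ldots,x_m)^G$ is
rational over $L^G$.
\end{lemma}

\begin{proof}
Put $W_0=L$ and $W_{j+1}/W_j=(W/W_j)^N$. These spaces are $G$-stable and
exhaust $W$. The group $G/N$ acts semilinearly on each $W_{j+1}/W_j$, which
therefore has a fixed basis. Lifting these bases gives variables
$z_1,\ldots,z_m$ with $gz_i-z_i\in L+\sum_{j<i}Lz_j$ for all $g\in G$. Apply
Theorem \ref{t2.1}(2) $m$ times.
\end{proof}

\begin{theorem}[Hajja \cite{Ha}]\label{t2.3}
Let $G$ be a finite group of $k$-automorphisms of $k(x,y)$, each of which sends
$x$ and $y$ to elements of the form $cx^ay^b$ with $c\in k^\times$ and
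$a,b\in\Z$. Then $k(x,y)^G$ is $k$-rational.
\end{theorem}

\begin{theorem}[{\cite[Propositions 3, 4 and proof of Theorem 1]{STZ}}]
\label{t2.4}
For any field $k$ and $m\ge2$, we have
$k(x_1,\ldots,x_m)^{A_m}=k(u,c_2,\ldots,c_m)$, where the $c_i$ are symmetric
and every odd permutation sends $u$ to $-1-u$.
\end{theorem}

\begin{theorem}[Enriques, Swinnerton-Dyer; see \cite{Sk}]\label{t2.5}
A del Pezzo surface of degree $5$ over any field is rational over that field.
\end{theorem}

\begin{theorem}\label{t2.6}
{\rm (1) (\cite[Corollary 7.3]{Le})} If $d$ divides $4\cdot9\cdot5\cdot7\cdot11$,
then $k(x_1,\ldots,x_d)^{C_d}$ is $k$-rational for every field $k$, where $C_d$
acts regularly.

{\rm (2) (\cite{Pl,MM})} For a prime $p$, the field $\Q(x_1,\ldots,x_p)^{C_p}$
is $\Q$-rational if and only if $\Z[\zeta_{p-1}]$ is a principal ideal domain.
This holds if and only if $p\le43$ or $p\in\{61,67,71\}$.
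\end{theorem}

\begin{theorem}[Saltman {\cite[Theorems 3.1, 5.1]{Sa1}, \cite[Theorem 4.12]{Sa2}}]
\label{t2.7}
Suppose that $\ch k\ne2$ and $k(\zeta_8)/k$ is not cyclic. If $G\subset S_n$ is
a semidirect product $N\rtimes C_8$, then $k(x_1,\ldots,x_n)^G$ is not stably
$k$-rational.
\end{theorem}

\begin{theorem}[Bogomolov \cite{Bo}]\label{t2.8}
Let $k$ be algebraically closed of characteristic zero and $G\subset S_n$. If
some non-zero class in $H^2(G,\Q/\Z)$ vanishes on every abelian subgroup of
$G$, then $k(x_1,\ldots,x_n)^G$ is not stably $k$-rational.
\end{theorem}

The following notion allows us to pass from a permutation group to a smaller
one without increasing the degree.

\begin{defn}\label{d2.9}
Let $\Gamma$ be a permutation group on $B$ and $T$ a normal subgroup. We say
that $T$ is \emph{removable} in $\Gamma$ if $k(x_B)^T$ is
$\Gamma/T$-isomorphic to $k(x_{B'})$ for some $\Gamma/T$-set $B'$. Necessarily
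$|B'|=|B|$.
\end{defn}

If $T$ is removable in $\Gamma$, it is removable in every intermediate group.
By Theorem \ref{t2.4}, $A_m$ is removable in $S_m$. Indeed, the transposition
$(1\,2)$ sends $u=-x_1/(x_1+x_2)$ to $-1-u$ and fixes the remaining generators
$x_1+x_2,x_3,\ldots,x_m$.

\section{Affine groups}

\begin{theorem}\label{t3.1}
Let $A$ be a finite abelian group and $H\subset\operatorname{Aut}(A)$, and let
$A\rtimes H$ act on the set $A$ by affine maps. In each of the following cases
$k(x_A)^A$ is $H$-isomorphic to $k(x_A)$, so that $A$ is removable in
$A\rtimes H$.

{\rm (1)} $A=\F_p^r$ and $\ch k=p$.

{\rm (2)} $A=\F_p$, $\ch k\ne p$, and the primes of $\Z[\zeta_m]$ above $p$ are
principal, where $m$ is the least common multiple of $|H|$ and
$[k(\zeta_p):k]$.

{\rm (3)} $A=\F_2^2$ or $\Z/9$, and $\ch k\nmid|A|$.

{\rm (4)} $A=\F_2^3$ or $\F_3^2$, and $\ch k\nmid|A|$.
\end{theorem}

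Case (2) adapts the cyclotomic filtration in \cite[Section 2]{Le} to an action
which need not be faithful on the constants. A reduction of the affine groups
of degree $8$ to degree $7$ is also used in \cite{WZ}.

\begin{proof}
\Case{1} Put $s=\sum_v x_v$ and $u_i=s^{-1}\sum_v v_ix_v$ for $1\le i\le r$.
The group $A\rtimes H$ fixes $s$ and acts faithfully on $(u_1,\ldots,u_r)$ by
affine maps over $\F_p$. By Theorem \ref{t2.1}(1),
$k(x_A)=k(u_1,\ldots,u_r)(t_1,t_2,\ldots)$. Hence
\[
k(x_A)^A=k(u_1^p-u_1,\ldots,u_r^p-u_r)(t_1,t_2,\ldots).
\]
The substitution $u_i\mapsto u_i^p-u_i$ commutes with $GL_r(\F_p)$ and gives
the required isomorphism.

\medskip
In the other cases, let $\zeta$ be a primitive root of unity whose order is the
exponent of $A$. Put $L=k(\zeta)$ and $\pi=\operatorname{Gal}(L/k)$. For a
character $\chi$ of $A$ define $y_\chi=\sum_v\chi(v)^{-1}x_v$. The $y_\chi$
generate $L(x_A)$ and are permuted by $H\times\pi$. We have $L(x_A)^A=L(M)$,
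where $M$ is the lattice of monomials $\prod y_\chi^{n_\chi}$ with
$\prod\chi^{n_\chi}=1$. It has index $|A|$ in the lattice of all monomials. It
is enough to find an $L$-isomorphism $L(M)\simeq L(x_A)$ commuting with
$H\times\pi$, because we may then take $\pi$-invariants.

\Case{2} Index the characters by $\F_p$. The group $H\times\pi$ permutes the
$y_i$ through the cyclic group $\Gamma=H\pi\subset\F_p^\times$ of order $m$.
Let $\tau$ generate $\Gamma$, and let $I$ be the kernel of the natural ring
homomorphism $\Z\Gamma\to\F_p$. Let $i$ run over integer representatives of the
non-trivial cosets of $\Gamma$ in $\F_p^\times$. The monomials $y_0$ and
$y_{\gamma i}/y_\gamma^{\,i}$ ($\gamma\in\Gamma$) show that
\[
M\simeq\Z\oplus I\oplus(\Z\Gamma)^{(p-1)/m-1}.
\]
So it suffices to prove that $k(I)$ and $k(\Z\Gamma)$ are $\Gamma$-isomorphic.

Let $J$ be $I$ or $\Z\Gamma$. Since $p\nmid m$, $J$ is projective of rank one
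over $\Z\Gamma$. For a set $S$ of divisors of $m$, let $\Phi_S$ be the product
of the cyclotomic polynomials $\Phi_e$ with $e\in S$, and put
$J_S=J/\Phi_S(\tau)J$. This is a lattice. If $m\notin S$, then $\Phi_S(\tau)$
is non-zero in $\F_p$, and hence $J_S\simeq\Z[X]/(\Phi_S)$ for both choices of
$J$.

For a set $S$ of proper divisors of $m$, put
$F_S=k(J_{S\cup\{m\}})(t_1,\ldots,t_r)$, with $r$ chosen so that the
transcendence degree is $m$. Suppose that $S$ contains the set $E$ of all
divisors of some $e$. Projectivity gives an exact sequence
\[
0\longrightarrow J_{(S\setminus E)\cup\{m\}}\longrightarrow J_{S\cup\{m\}}
\longrightarrow J_E\simeq\Z[X]/(X^e-1)\longrightarrow0 .
\]
The first lattice is faithful, and the last has a basis permuted by $\Gamma$.
By Theorem \ref{t2.1}(1),
\begin{equation}\label{e3.1}
F_S\simeq F_{S\setminus E}.
\end{equation}

We claim that, for each proper divisor $e$ of $m$, the $\Gamma$-isomorphism
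class of $F_S$ does not depend on whether $e\in S$. By induction this holds for
the proper divisors of $e$. So if $e\in S$, we may add all of them to $S$,
apply \eqref{e3.1}, and put back those which were in $S$ originally. This
proves the claim.

It follows that $k(J)\simeq F_\emptyset=k(J_{\{m\}})(t_1,t_2,\ldots)$. Now
$I_{\{m\}}$ is isomorphic to a prime of $\Z[\zeta_m]$ above $p$. By hypothesis
it is isomorphic to $\Z[\zeta_m]=(\Z\Gamma)_{\{m\}}$, as required.

\Case{3} Fix the variable of the trivial character. For $A=\F_2^2$, with
non-trivial characters $\chi,\chi',\chi''$, use the substitution
$y_\chi\mapsto y_{\chi'}y_{\chi''}/y_\chi$. Its determinant is $4$. For
$A=\Z/9$ use
\[
y_j\mapsto y_jy_{4j}/y_{5j},\qquad
y_{3j}\mapsto y_{3j}\,y_{2j}\,y_{5j}\,y_{8j}\qquad(3\nmid j).
\]
Since $2$ generates $(\Z/9)^\times$, the determinant is
$\prod_{X^6=1}(1+X^2-X^5)=9$. In both cases the substitution commutes with
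$H\times\pi$, and its image lies in $M$ and has index $|A|$. So the image is
$M$.

\Case{4} For $v\ne0$ put $w_v=\prod_{\chi(v)=\zeta}y_\chi$. These monomials lie
in $M$, all have the same degree, and satisfy $hw_v=w_{hv}$ for $h\in H$. Let
$B$ be the square matrix of their exponents, and $J$ the matrix with all
entries $1$. For $\F_2^3$ we have $BB^t=2I+2J$. For $\F_3^2$ we have
$BB^t=2I+J-\Sigma$, where $\Sigma$ is the matrix of $v\mapsto-v$. On the
vectors with sum zero, the determinant of $BB^t$ is $2^6$ and $3^4$
respectively, that is, $|A|^2$.

Thus the ratios $w_v/w_{v'}$ generate a subgroup of index $|A|$ in the lattice
of degree zero monomials in the $y_\chi$ with $\chi\ne1$. The $A$-invariant
sublattice $M_0$ has the same index, so the ratios generate $M_0$.

Let $w_0$ be the variable of the trivial character. Both $L(M)$ and
$L(w_v:v\in A)$ arise from $L(M_0)(w_0)$ by adjoining one variable, which
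$H\times\pi$ multiplies by elements of $M_0$. The group is faithful on
$L(M_0)$. By Theorem \ref{t2.1}(1), both fields are isomorphic to
$L(M_0)(w_0,t_1)$.

If $\pi=1$, we are done. Otherwise $A=\F_3^2$, and the generator of $\pi$ sends
$w_v$ to $w_{-v}$. Then the elements $\zeta w_v+\zeta^2w_{-v}$ generate
$L(w_v:v\in A)$, are fixed by $\pi$, and are permuted by $H$ in the same way as
the $x_v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.6}]
A solvable transitive subgroup of $S_p$ is conjugate to $G=\F_p\rtimes H$ for
some $H\subset\F_p^\times$.

Suppose that $p$ is in the list. Then $\Z[\zeta_{p-1}]$ is a principal ideal
domain, so Theorem \ref{t3.1} applies to the full group $\F_p^\times$. The
resulting isomorphism commutes with $H$, and therefore
\[
k(x_{\F_p})^G\simeq k(x_{\F_p})^H .
\]
The group $H$ has a regular orbit, and $|H|$ divides
$4\cdot9\cdot5\cdot7\cdot11$. So this field is $k$-rational by Theorems
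\ref{t2.1}(1) and \ref{t2.6}(1).

For any other prime take $k=\Q$. If $p=17$ or $41$, apply Theorem \ref{t2.7} to
$C_p\rtimes C_8$. Otherwise apply Theorem \ref{t2.6}(2) to $C_p$.
\end{proof}

\section{The groups $PSL_3(\F_2)$, $A_5$ and $A_6$}

\begin{theorem}\label{t4.1}
Let $k$ be any field and let $G=PSL_3(\F_2)$ act on the seven points of the
projective plane over $\F_2$. Then $k(x_0,\ldots,x_6)^G$ is $k$-rational.
\end{theorem}

The use of a $(3,3)$-correspondence and of the associated pencil is due to
Mestre \cite{Me}, and the correspondence goes back to White \cite{Wh}. We
construct both in a way which excludes no characteristic.

\begin{proof}
Take $\Z/7$ as the set of points and $\ell_j=\{j+1,j+2,j+4\}$ as the lines.
Call $(i,j)$ a flag if $i\in\ell_j$, and an antiflag otherwise. Put
$K=k(x_0,\ldots,x_6)$ and $P(X)=\prod(X-x_i)$.

A \emph{datum} for $(x_i)$ over an extension of $K$ consists of seven distinct
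elements $y_j$ and two polynomials $F(X,Y)$, $F^*(X,Y)$ of bidegrees at most
$(3,3)$ and $(4,4)$, subject to the following condition. Among the $49$ points
$(x_i,y_j)$, $F$ vanishes exactly at the flags and $F^*$ exactly at the
antiflags. We write $Q(Y)=\prod(Y-y_j)$.

\Step{1} We construct the $y_j$ and $F^*$ over $K$.

Define a $7\times7$ matrix $N$ by $N_{j+d,j}=x_{j+2d}-x_{j+4d}$ for
$d\in\{1,2,4\}$, and $N_{ij}=0$ on antiflags. Up to a scalar, its $j$-th column
is the only vector supported on $\ell_j$ and orthogonal to $(1)_i$ and
$(x_i)_i$. In particular $\dim\ker N\ge2$. Up to sign, the non-zero entries of
$N$ are the $21$ differences $x_a-x_b$, each occurring once.

Suppose that $z\in\ker N$ vanishes at two lines, meeting in the point $i$. By
row $i$ it vanishes at the third line through $i$. If two of the other four
lines $\ell_j,\ell_{j'}$ meet in $a$, then row $a$ gives
$N_{aj}z_j=-N_{aj'}z_{j'}$. If $z\ne0$, going round a triangle of such lines
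shows that a product of three entries of $N$ is minus the product of three
others. This contradicts unique factorization. So $z=0$.

Hence $\ker N$ has dimension two, and it has a basis of the form $(\mu_j)_j$,
$(\mu_jy_j)_j$ with all $\mu_j\ne0$ and the $y_j$ distinct. Put
\[
F^*(X,Y)=P(X)Q(Y)\sum_{i,j}\frac{N_{ij}\mu_j}{(X-x_i)(Y-y_j)} .
\]
The orthogonality relations show that the sum vanishes to order at least three
at $X=\infty$ and at $Y=\infty$. So $F^*$ has bidegree at most $(4,4)$. Also
$F^*(x_i,y_j)=N_{ij}\mu_jP'(x_i)Q'(y_j)$, which vanishes exactly at the
antiflags.

\Step{2} We construct $F$.

Put $w_j=\mu_j(1,y_j)$ and write $[\ ,\ ]$ for the determinant. Row $i$ of $N$
is a linear relation among three of the $w_j$. So there is $\kappa_i\ne0$ with
\[
[w_{i-d},w_{i-2d}]=\kappa_iN_{i,i-4d}=\kappa_i(x_{i+4d}-x_{i+5d})
\qquad(d=1,2,4).
\]
In particular
\begin{align*}
[w_0,w_6]&=\kappa_1(x_5-x_6),&[w_0,w_5]&=\kappa_2(x_3-x_5),&
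[w_0,w_3]&=\kappa_4(x_6-x_3),\\
[w_0,w_4]&=\kappa_1(x_0-x_3),&[w_0,w_1]&=\kappa_2(x_0-x_6),&
[w_0,w_2]&=\kappa_4(x_0-x_5).
\end{align*}
Let $\delta$ be the product of these six determinants divided by
$\kappa_1\kappa_2\kappa_4$. The lines through $i$ have indices $i-1,i-2,i-4$.
For each of $i=0,3,5,6$ the table gives
\[
\prod_{j:\,i\in\ell_j}[w_0,w_j]\ \prod_{a\notin\ell_0,\ a\ne i}(x_i-x_a)=\delta .
\]

Put $c_j(X)=\prod_{i\in\ell_j}(X-x_i)$ and
$d_i(Y)=\prod_{j:\,i\in\ell_j}(Y-y_j)$. The last identity and its translates
under $\Z/7$ show that
\[
\alpha_i\,d_i(y_j)=\beta_j\,c_j(x_i)\qquad\text{for all }i,j,
\]
where $\alpha_i=P'(x_i)\prod_{j:\,i\in\ell_j}\mu_j$ and the $\beta_j$ are
non-zero. Each row of this matrix is a cubic in $y_j$, and each column is a
cubic in $x_i$. So it is the matrix of values of a polynomial $F$ of bidegree
at most $(3,3)$, which vanishes exactly at the flags.

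\Step{3} We attach a pencil to $(x_i)$.

For any datum, $FF^*$ vanishes at all $49$ points. Hence
\begin{equation}\label{e4.1}
F(X,Y)F^*(X,Y)=P(X)V(Y)-U(X)Q(Y),\qquad \deg U,\ \deg V\le7 .
\end{equation}
Neither factor vanishes identically on $X=x_i$ or on $Y=y_j$. So $U(x_i)\ne0$
and $V(y_j)\ne0$. Thus $P$ and $U$ are coprime, and the pencil
$\Lambda=\langle P,U\rangle$ is the span of the coefficients of $FF^*$ as a
polynomial in $Y$.

We claim that $\Lambda$ does not depend on the datum, up to extension of
scalars. By Lagrange interpolation, the matrix
$\big(F^*(x_i,y_j)/(P'(x_i)Q'(y_j))\big)$ has columns orthogonal to $(1)$ and
$(x_i)$, and rows orthogonal to $(1)$ and $(y_j)$. So it has the form
$(N_{ij}\mu_j)$, where $(\mu_j)$ and $(\mu_jy_j)$ form a basis of $\ker N$.
Hence the $y_j$ are unique up to a fractional linear substitution in $Y$, and
such a substitution does not change $\Lambda$. Once the $y_j$ are fixed, the
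restrictions of $F$ and $F^*$ to each line $X=x_i$ or $Y=y_j$ are determined up
to scalars by their zeros. The bipartite graphs of flags and of antiflags are
connected, so $F$ and $F^*$ are unique up to scalars. This proves the claim.

Use the datum over $K$. After changing $(U,V)$ by a multiple of $(P,Q)$ and
rescaling $F$, we may assume that $U$ is monic of degree less than $7$. Write
$P=P_0-sU$, where $P_0$ has no term of degree $\deg U$. Then $(P_0,U)$ is the
reduced echelon basis of $\Lambda$, and $-s$ is a coefficient of $P$. Let $K_0$
be the field generated over $k$ by the coefficients of $P_0$ and $U$. The claim
shows that $G$ preserves $\Lambda$, so
\[
K^{S_7}\subset K_0(s)\subset K^G .
\]
Write $K_0(s)=K^{G'}$ with $G\subset G'\subset S_7$.

\Step{4} We show that $s$ is transcendental over $K_0$ and that $G'=G$.

By Hensel's lemma, $P-tU$ and $Q-tV$ have roots $x_i(t),y_j(t)\in K[[t]]$ with
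constant terms $x_i,y_j$. By \eqref{e4.1}, $FF^*$ vanishes at each
$(x_i(t),y_j(t))$. One factor is non-zero there, as we see by putting $t=0$. So
$y_j(t),F,F^*$ form a datum for $(x_i(t))$.

The $x_i(t)$ are algebraically independent over $k$, so $x_i\mapsto x_i(t)$
defines an embedding $\iota:K\to K((t))$. By Step 3, $\iota(\Lambda)$ and
$\Lambda$ span the same space over $K((t))$. Hence $\iota$ is the identity on
$K_0$. Also $\iota(P)=P-tU$, so $\iota(s)=s+t$. Therefore $s$ is transcendental
over $K_0$.

Through $\iota$, the group $G'$ is the Galois group of $P_0-(s+t)U$ over
$K_0(s+t)$. The Galois group $G''$ of the same polynomial over $\overline K(t)$
is its geometric Galois group, so it is normal in $G'$. It is transitive
because $P_0$ and $U$ are coprime. Automorphisms over $\overline K(t)$ permute
the $x_i(t)$ and the $y_j(t)$ and preserve the relation $F=0$. So
$G''\subset G$. The only subgroups of $S_7$ properly containing $G$ are $A_7$
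and $S_7$, and their non-trivial normal subgroups contain $A_7$. Thus $G'=G$.

\Step{5} Let $G_0\simeq S_4$ be the stabilizer of the point $0$. Since
$s=P_0(x_0)/U(x_0)$, we obtain
\[
K^G=K_0(s),\qquad K^{G_0}=K_0(s,x_0)=K_0(x_0).
\]
Both fields are rational in one variable over $K_0$, so they are
$k$-isomorphic. Finally $K^{G_0}=k(x_1,\ldots,x_6)^{G_0}(x_0)$ is $k$-rational
by Theorem \ref{t1.1}(2).
\end{proof}

Suppose that a group $\Gamma$ with trivial centre acts faithfully on a set
$\Delta$. Let $X_\Delta$ be the projective space of $k^\Delta/k(1,\ldots,1)$.
Its function field is generated by the ratios of the differences $x_a-x_b$, and
$\Gamma$ acts faithfully on it. Applying Theorem \ref{t2.1}(1) twice gives
\begin{equation}\label{e4.2}
k(x_\Delta)=k(X_\Delta)(t_1,t_2).
\end{equation}
The next two proofs exchange spare variables for another $\Gamma$-variety, a
device used in \cite{KW}.

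\begin{theorem}\label{t4.2}
Let $k$ be any field and let $\Gamma=A_5$ or $S_5$ act faithfully on a set
$\Delta$ with $n$ elements. Then $k(x_\Delta)$ is $\Gamma$-isomorphic to
$k(x_1,\ldots,x_5)(t_1,\ldots,t_{n-5})$.
\end{theorem}

\begin{proof}
Let $Y$ be the split del Pezzo surface of degree $5$, on which $S_5$ acts
faithfully. The field $k(X_\Delta\times Y)^\Gamma$ is the function field of a
twisted form of $Y$ over $k(X_\Delta)^\Gamma$. By Theorem \ref{t2.5},
$k(X_\Delta\times Y)=k(X_\Delta)(t_1,t_2)$. Now \eqref{e4.2} and Theorem
\ref{t2.1}(1) give
\[
k(x_\Delta)\simeq k(X_\Delta\times Y)\simeq k(Y)(t_1,\ldots,t_{n-2}).
\]
Compare this with the same formula for the natural action on five points.
\end{proof}

\begin{theorem}\label{t4.3}
Let $k$ be any field and let $\Gamma=A_6$ or $S_6$ act on the set $\Delta$ of
the ten partitions of six points into two triples. Then $k(x_\Delta)$ is
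$\Gamma$-isomorphic to $k(x_1,\ldots,x_6)(t_1,\ldots,t_4)$.
\end{theorem}

\begin{proof}
Let $(e_a)$ be the standard basis of $k^6$.

\Case{1} $\ch k=2$.

The rule $\{S,S'\}\mapsto\sum_{a\in S}e_a$ defines a surjection from $k^\Delta$
onto the faithful module $V=k^6/k(1,\ldots,1)$. By Theorem \ref{t2.1}(1),
$k(x_\Delta)=k(V)(t_1,\ldots,t_5)$ and $k(x_1,\ldots,x_6)=k(V)(t_1)$. The
assertion follows.

\Case{2} $\ch k\ne2$.

Let $W\subset k^6$ consist of the vectors with sum zero, and let $\mathcal A$
be the $10$-dimensional space of alternating forms on $W$. A general form has a
one-dimensional kernel. So $\mathcal A$ is equivariantly birational to a vector
bundle of rank $6$ over $\PP(W)$. By Theorem \ref{t2.1}(1),
\begin{align*}
k(\mathcal A)&\simeq k(\PP(W))(t_1,\ldots,t_6)
\simeq k(\PP(W))(x_1,\ldots,x_6)\\
&\simeq k(x_1,\ldots,x_6)(t_1,\ldots,t_4).
\end{align*}
By \eqref{e4.2}, it remains to show that $\mathcal A$ is equivariantly
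birational to a vector bundle of rank $2$ over $X_\Delta$.

Let $\gamma=\{S,S'\}\in\Delta$ and $u=\sum_{a\in S}e_a-\sum_{b\in S'}e_b$. Each
$\gamma'\ne\gamma$ arises from $\gamma$ by exchanging a unique pair $a\in S$,
$b\in S'$. For $\omega\in\mathcal A$ put
\[
M_\omega(\gamma,\gamma')=\omega(e_a-e_b,u),\qquad M_\omega(\gamma,\gamma)=0 .
\]
This does not depend on the order of $S$ and $S'$. The matrix $M_\omega$ is
alternating, and its row sums are $\omega(3u,u)=0$. So it defines an
alternating form on the $9$-dimensional space $k^\Delta/k(1,\ldots,1)$.
Consider
\[
Z=\{(\omega,v)\in\mathcal A\times X_\Delta: M_\omega v=0\}.
\]
Both $M_\omega$ and the linear map $\omega'\mapsto M_{\omega'}v$ have rank at
most $8$. Where the first has rank $8$, $Z$ projects isomorphically onto an
open subset of $\mathcal A$. Where the second has rank $8$, $Z$ is a vector
bundle of rank $2$ over an open subset of $X_\Delta$. It suffices to find a
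point of $Z$ where both ranks are $8$.

Label the six points by $\infty$ and $\Z/5$. The vectors $f_i=e_i-e_\infty$
form a basis of $W$. Let $\alpha_i$ and $\beta_i$ be the partitions containing
$\{\infty,i-1,i+1\}$ and $\{\infty,i-2,i+2\}$ respectively. This identifies
$k^\Delta$ with $k^5\oplus k^5$. Let $\theta$ be the shift of $k^5$ given by
$(\theta z)_i=z_{i+1}$, and put $\tau=\theta+\theta^{-1}$. The image $R$ of
$\theta-\theta^{-1}$ is the $4$-dimensional space of vectors with sum zero. On
$R$ we have $\tau^2+\tau=1$.

Define $\omega_0$ by $\omega_0(f_i,f_{i+1})=0$ and $\omega_0(f_i,f_{i+2})=1$.
For $j=0,\ldots,4$ the entries of $M_{\omega_0}$ are
\[
(\alpha_0,\alpha_j):\ 0,2,4,-4,-2;\quad
(\alpha_0,\beta_j):\ 0,0,-2,2,0;\quad
(\beta_0,\beta_j):\ 0,2,-2,2,-2 .
\]
Hence
\[
M_{\omega_0}=2(\theta-\theta^{-1})
\begin{pmatrix}1+2\tau&-\tau\\-\tau&1-\tau\end{pmatrix}.
\]
On $R$ the determinant of the last matrix is $2(2\tau-1)$. This is invertible,
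because $(2\tau-1)(2\tau+3)=1$. So $M_{\omega_0}$ has rank $8$. It kills
$v=\sum_i\alpha_i$.

For arbitrary $\omega$, put $\xi_i=\omega(f_i,f_{i+1}+f_{i-1})$ and
$\eta_i=\omega(f_i,f_{i+2}+f_{i-2})$. The pair $(\xi,\eta)$ ranges over all of
$R\oplus R$. With $p=f_1+f_4$ and $q=f_2+f_3$, we have
$\omega(p,q)=\big((1+\tau)\xi+\tau\eta\big)_0$, and
\begin{align*}
(M_\omega v)(\alpha_0)&=\omega(p-2q,\ p-q-f_0)
=\big((\tau+2)\xi+(\tau-2)\eta\big)_0,\\
(M_\omega v)(\beta_0)&=\omega(2q-p-3f_0,\ q-p-f_0)
=\big((\tau+3)\xi+(\tau-1)\eta\big)_0 .
\end{align*}
The other coordinates follow by shifting. Since
$(\tau+2)(\tau-1)-(\tau-2)(\tau+3)=4$, the map $\omega\mapsto M_\omega v$ has
rank $8$. So $(\omega_0,v)$ is the required point.
\end{proof}

\section{Subgroups of $S_{11}$ and $S_{12}$}

In the next two lemmas $G$ is a permutation group on $\Omega$, and $\Delta$ is
one of its orbits.

\begin{lemma}\label{l5.1}
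Let $B_1,\ldots,B_b$ be a system of blocks in $\Delta$, with $b=1$ allowed. Let
$\Gamma$ be the group induced on $B_1$ by its stabilizer, and let $T$ be
removable in $\Gamma$. Suppose that $G$ contains the product $T^b$ of the
copies of $T$ on the blocks, acting trivially outside $\Delta$. Then
$k(x_\Omega)^G\simeq k(x_{\Omega'})^{G/T^b}$, where $\Omega'$ is obtained by
replacing each block with the set $B'$ of Definition \ref{d2.9}.
\end{lemma}

\begin{proof}
Identify the blocks so that $G$ lies in
$(\Gamma\wr S_b)\times\operatorname{Sym}(\Omega\setminus\Delta)$. Use the same
isomorphism $k(x_B)^T\simeq k(x_{B'})$ on every block. The resulting
isomorphism $k(x_\Omega)^{T^b}\simeq k(x_{\Omega'})$ commutes with the quotient
of this whole group by $T^b$.
\end{proof}

\begin{lemma}\label{l5.2}
Suppose that $\Delta$ has a system of $b$ blocks of size two, where $b=3$ or
$5$. Let $\Omega'$ be obtained by collapsing each block to a point. Then
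$k(x_\Omega)^G$ is rational over a field isomorphic to $k(x_{\Omega'})^G$.
\end{lemma}

\begin{proof}
Let $x_i,x_i'$ be the variables of the $i$-th block. The sums $x_i+x_i'$ and
the variables outside $\Delta$ generate a field $L\simeq k(x_{\Omega'})$. The
kernel $N$ of $G$ on $L$ is a $2$-group. If $\ch k=2$, apply Lemma \ref{l2.2}
to $L(x_1,\ldots,x_b)$.

Otherwise put $z_i=x_i-x_i'$. The group $G$ acts on the $z_i$ by signed
permutation matrices $\rho(g)$. By Theorem \ref{t2.1}(2), it suffices to show
that $L(z_i/z_1:i\le b)^G$ is rational over $L^G$.

The group $N$ consists of sign changes and is normalized by an element which
induces a $b$-cycle. The polynomial $(X^b-1)/(X-1)$ is irreducible over $\F_2$.
So the sign changes modulo $\pm1$ form a simple module for this cycle, and
there are two possibilities.

If $\rho(N)\subset\{\pm1\}$, then $g\mapsto\det(\rho(g))\rho(g)$ is a
representation of $G/N$, since $b$ is odd. It induces the given action on the
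ratios $z_i/z_1$. If instead $N$ induces all sign changes modulo $\pm1$, then
$L(z_i/z_1:i\le b)^N=L(z_i^2/z_1^2:i\le b)$, and $G/N$ permutes the $z_i^2$. In
either case Theorem \ref{t2.1}(1) applies to $G/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Clearly (i) implies (ii).

Suppose that $G$ maps onto $C_8$. Some element of $2$-power order maps to a
generator. Its order is $8$ because $n<16$, so $G=N\rtimes C_8$. Hence (ii)
implies (iii) by Theorem \ref{t2.7}.

Now assume (iii). Let $\Omega$ be the set on which $G$ acts. We prove (i) by
induction on $|G|+|\Omega|$, the case $G=1$ being trivial. Each reduction below
replaces $G$ by a quotient and does not increase $|\Omega|$. Every new
constituent is solvable or has degree at most $7$. So the hypotheses are
preserved.

For an orbit $\Delta$, let $G^\Delta$ be the constituent on $\Delta$. Let
$N_\Delta$ be the subgroup of $G$ which fixes every point outside $\Delta$; it
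is a normal subgroup of $G^\Delta$. If $N_\Delta=1$, then Theorem
\ref{t2.1}(1) allows us to delete $\Delta$. So assume that $N_\Delta\ne1$ for
every orbit. In particular there are no fixed points.

\Case{1} Some $G^\Delta$ is primitive.

We use the list of primitive groups of degree at most $11$
\cite[Appendix B]{DM}. Each has a unique minimal normal subgroup $T$, so
$T\subset N_\Delta$. Since $G^\Delta$ is not exceptional, one of the following
holds.

(a) $T$ is regular and elementary abelian, of order $2,3,4,5,7,8,9$ or $11$.

(b) $T$ is the alternating group on $\Delta$.

(c) $G^\Delta=T=PSL_3(\F_2)$ and $|\Delta|=7$.

(d) $G^\Delta$ is $A_5$ or $S_5$ on $6$ or $10$ points, or $A_6$ or $S_6$ on
$10$ points.

In (a), (b) and (c), $T$ is removable in $G^\Delta$, by Theorems \ref{t3.1},
\ref{t2.4} and \ref{t4.1} respectively. For (a), note that $\Z[\zeta_{p-1}]$ is
a principal ideal domain for $p\le11$. Apply Lemma \ref{l5.1} with $b=1$. In
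(d), Theorem \ref{t4.2} or \ref{t4.3} replaces $\Delta$ by a shorter orbit.

\medskip
From now on all constituents are imprimitive. The orbit lengths are then $4$,
$6$, $8$, $9$, $10$, $4+4$ or $4+6$. A constituent of degree $4$ is a $2$-group.

\Case{2} Some orbit $\Delta$ has length $2m$, with $m=3$ or $5$.

If $\Delta$ has blocks of size two, apply Lemma \ref{l5.2}. Otherwise it has
two blocks $B_1,B_2$ of size $m$. Let $G^0$ be the subgroup of index two in
$G^\Delta$ which preserves them.

Suppose that $G^0$ is faithful on $B_2$, and hence on $B_1$. In a transitive
group of degree $3$ or $5$, all subgroups of index equal to the degree are
conjugate. So $B_1$ and $B_2$ are isomorphic $G^0$-sets. A point stabilizer in
$G^\Delta$ then has an even number of fixed points, and so has even index in
its normalizer. This gives a block of size two, contrary to assumption.

Thus $G^0$ is not faithful on either block. Hence $G^\Delta$ contains
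$T\times T$, where $T=C_3$, $C_5$ or $A_5$ is the minimal normal subgroup of
the group induced on a block. If $\Omega\ne\Delta$, then $m=3$ and $G/N_\Delta$
is a $2$-group. So in all cases $T\times T\subset N_\Delta$. Apply Lemma
\ref{l5.1} with $b=2$.

\Case{3} $G$ is transitive of degree $9$.

Here $G\subset S_3\wr S_3$. Put $N=G\cap C_3^3$. A Sylow $3$-subgroup $P$ of
$G$ is transitive of order $3|N|$, so $N\ne1$. If $N=C_3^3$, apply Lemma
\ref{l5.1} with $b=3$.

Assume that $|N|=3$ or $9$. The group $G/N$ acts faithfully on $C_3^3=\F_3^3$
by signed permutations. After a change of signs it contains the cyclic shift.
The only proper non-zero subspaces stable under the shift are the line spanned
by $(1,1,1)$ and its orthogonal plane. A signed permutation which preserves one
of them is plus or minus a permutation. Hence $G/N\subset S_3\times C_2$. It
follows that $P$ is normal in $G$ and that $G/P$ is an elementary abelian
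$2$-group.

If $\ch k=3$, then every simple $kG$-module is one-dimensional. So $G$ acts
triangularly on a suitable basis of $\sum kx_i$, and Theorem \ref{t2.1}(2),
applied nine times, gives the result.

Let $\ch k\ne3$. We claim that $G$ has a regular normal subgroup $A$. If
$|P|=9$, take $A=P$. If $|P|=27$, then $P$ is not abelian and has four maximal
subgroups, any two of which meet in the centre. A point stabilizer of $P$ has
order $3$, is not central, and lies in $N$. So the three maximal subgroups
other than $N$ are regular. The $2$-group $G/P$ permutes these three subgroups
and must fix one. This proves the claim.

Now $A\simeq\F_3^2$ or $\Z/9$, and $G=A\rtimes H$ with
$H\subset\operatorname{Aut}(A)$. Apply Theorem \ref{t3.1} and Lemma \ref{l5.1}.

\Case{4} $G$ is transitive of degree $8$.

An imprimitive group of degree $8$ is solvable. Apply Theorem \ref{t1.2} and
condition (iii).

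\Case{5} The orbit lengths are $4$ or $4+4$.

The first possibility is covered by Theorem \ref{t1.1}(1). In the second, $G$
is a $2$-group, so Lemma \ref{l2.2} applies if $\ch k=2$. Otherwise, split each
orbit into two blocks of size two. Let $z_1,z_2$ and $z_3,z_4$ be the
differences of the variables in the blocks of the two orbits. The group $G$
acts faithfully on $k(z_1,\ldots,z_4)$, by signed permutations of each pair. By
both parts of Theorem \ref{t2.1}, $k(x_\Omega)^G$ is rational over
$k(z_1/z_2,z_3/z_4)^G$. This field is $k$-rational by Theorem \ref{t2.3}.
\end{proof}

Corollary \ref{c1.4} follows, since the exceptional groups are non-solvable of
degree at least $8$, and $S_7$ has no element of order $8$.

\begin{proof}[Proof of Theorem \ref{t1.5}]
Identify the quotient of $D_4$ by its centre with $(\Z/8)^\times$, and put
$G=\Z/8\rtimes D_4$. This group acts on $\Z/8$ by affine maps, and through
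$D_4$ on the four vertices of a square. Together these actions are faithful, so
$G\subset S_{12}$. The abelianization of $G$ has exponent two. To prove the
theorem we may assume that $k$ is algebraically closed.

Let $\varepsilon:(\Z/8)^\times\to\Z/2$ be the homomorphism with
$\varepsilon(3)=\varepsilon(5)=1$. Put $E=\Z/2\times\Z/8$, and let
$u\in(\Z/8)^\times$ act on $E$ by
\[
(\lambda,a)\mapsto(\lambda+\varepsilon(u)a,\ ua).
\]
Then $\widetilde G=E\rtimes D_4$ is a central extension of $G$ by the group
generated by $z=(1,0)$. It defines a class $\alpha\in H^2(G,\Q/\Z)$. This class
vanishes on a subgroup if and only if the preimage of that subgroup has a
character which is non-trivial on $z$.

Letting $u=3$ and $u=7$ act on $(0,1)$ shows that $(1,2)$ and $(0,6)$ are
commutators. Their sum is $z$. So $\alpha\ne0$.

An abelian subgroup of $G$ has cyclic image $\langle u\rangle$ in
$(\Z/8)^\times$. Let $H\subset D_4$ be the preimage of $\langle u\rangle$. Take
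$c=0,2,1,0$ for $u=1,3,5,7$ respectively. The character
\[
(\lambda,a)\mapsto\frac{\lambda}{2}+\frac{ca}{8}\in\Q/\Z
\]
of $E$ is invariant under $u$. So it extends to $E\rtimes H$, and it is
non-trivial on $z$. Hence $\alpha$ vanishes on every abelian subgroup, and
Theorem \ref{t2.8} applies.
\end{proof}

\begin{remark}
For the exceptional group $PSL_2(\F_7)\simeq PSL_3(\F_2)$ on eight points,
Theorems \ref{t4.1} and \ref{t2.1}(1) show that the fixed field is stably
rational over every field. It is rational when $k\supset\Q(\sqrt{-7})$
\cite[Theorem 1.2]{WZ}. Our arguments do not decide its rationality over $\Q$,
and they give no rationality result for the other eight exceptional groups.
\end{remark}

\end{document}
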